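\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Singular values and global hypoellipticity in time-periodic Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de \'Avila Silva and Cappiello which characterizes the globally hypoelliptic operators $D_t+c(t)P(x,D_x)$ on $\T\times\R^n$. We show that global hypoellipticity depends only on the smallest singular values of the operators $D_t+\lambda_jc(t)$ on $L^2(\T)$, where the $\lambda_j$ are the eigenvalues of $P$. The theorem then follows from three elementary estimates of these numbers. No solution formulas, Fa\`a di Bruno expansions or Gevrey cut-off functions are needed.
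\end{abstract}

\begin{keyword}
Gelfand-Shilov spaces \sep global hypoellipticity \sep periodic evolution equations \sep singular values
\MSC[2020] 35H10 \sep 35B10 \sep 35B65 \sep 46F05
\end{keyword}

\end{frontmatter}

\section{Introduction}

The Gelfand-Shilov space $\mathcal S^\mu_\mu(\R^n)$, $\mu\geq 1/2$, measures regularity and decay at infinity on the same scale, cf. \cite{GS}. A smooth function $g$ belongs to it when
\begin{equation}\label{GSnorm}
|g|_A=\sup_{\alpha,\beta\in\N_0^n}\ \sup_{x\in\R^n}A^{-|\alpha+\beta|}(\alpha!\beta!)^{-\mu}|x^\alpha\partial_x^\beta g(x)|
\end{equation}
is finite for some $A>0$. Gramchev, Pilipovi\'c and Rodino \cite{GPR} described this space by means of the eigenfunctions of a normal, globally elliptic operator $P$. Building on their work, de \'Avila Silva and Cappiello \cite{AC} defined Gelfand-Shilov spaces on $\T\times\R^n$, where $\T=\R/2\pi\Z$, and determined when
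\begin{equation}\label{L}
L=D_t+c(t)P(x,D_x),\qquad D_t=-i\partial_t,
\end{equation}
is globally hypoelliptic in them. Here $c$ is a Gevrey function and the eigenvalues $\lambda_j$ of $P$ are real. By \cite[Theorem 3.11]{AC}, this happens in exactly two cases: when $\Im c\not\equiv0$ and $\Im c$ does not change sign, and when $\Im c\equiv0$ and the mean of $c$ satisfies a Diophantine condition relative to $\{\lambda_j\}$.

Conditions of this kind originate with Greenfield and Wallach \cite{GW1} and Hounie \cite{Hou}; see \cite{AGK} for closed manifolds and \cite{CKW} for a recent account of the literature. The theorem of \cite{AC} is applied to solvability in \cite{AC2}, and its cases with constant or real coefficients are extended to systems in \cite{ACK,ACKT}. We know of no other proof of the full statement.

Our aim is to give a simpler proof. As in \cite{AC}, the eigenfunction expansion splits $L$ into the ordinary differential operators $L_j=D_t+\lambda_jc(t)$. Instead of solving the equations $L_ju_j=f_j$, we keep a single number from each of them, the smallest singular value
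\begin{equation}\label{sj}
s_j=\inf\big\{\|L_jv\|_{L^2(\T)}:\ v\in C^\infty(\T),\ \|v\|_{L^2(\T)}=1\big\}.
\end{equation}
We prove that $L$ is globally hypoelliptic unless $s_j<\exp(-\epsilon j^{\frac1{2n\mu}})$ for some $\epsilon>0$ and infinitely many $j$. Both implications come from one lemma: for solutions of first order systems on $\T$, decay of the $L^2$ norms implies decay of all derivatives. Applied to $L_ju_j=f_j$, the lemma gives regularity. Applied to the Euler-Lagrange equation of \eqref{sj}, it shows that the minimizers have the Gevrey bounds required of a singular solution. After that we may estimate $s_j$ with arbitrary smooth test functions, and Gevrey classes play no further role.

The paper has two further sections. Section \ref{sec-spaces} recalls the spaces and deduces their description by eigenfunction expansions from the time independent one, using Baire's theorem. Section \ref{sec-GH} contains the criterion just described (Theorem \ref{criterion}) and the theorem of \cite{AC} (Theorem \ref{main}), which results from the following three facts, valid for large $j$:
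\[
\begin{array}{ll}
s_j=\dist(c_0\lambda_j,\Z) & \text{if $c$ is real, with mean $c_0$},\\[1mm]
s_j\geq 1/(10\pi) & \text{if $\Im c\not\equiv0$ does not change sign},\\[1mm]
s_j\leq Ce^{-\eta|\lambda_j|},\ \eta>0, & \text{if $\Im c$ changes sign}.
\end{array}
\]

Apart from textbook facts, we use only the spectral theory of $P$ on $\R^n$ and \cite[Theorem 1.2]{GPR}, which are also the starting point of \cite{AC}. No result of \cite{AC} is used. In particular, we do not need its estimates for the iterates of $P$, its description of the dual space by sequences, or its comparison of $L$ with an operator with constant $c$. Its separate constructions of singular solutions (for resonances, for Liouville means with constant and with variable $c$, and for changes of sign) are replaced by a single one.

Several ideas are borrowed. Criteria in terms of smallest singular values are known for operators which split into finite matrices: see Greenfield and Wallach \cite{GW2}, and \cite{AM,KM}. Theorem \ref{criterion} is an analogue in which the blocks are differential operators. Ellipticity in $t$ is used, through microlocal analysis, to obtain Gevrey estimates on compact products by Ara\'ujo, Ferra and Ragognette \cite{AFR}; Lemma \ref{bootstrap} is an elementary form of that principle. Lemma \ref{uniform} is an instance of Grothendieck's factorization theorem, and the conjugation \eqref{conj} is the usual one, cf. \cite{AC2}. Finally, the test function in Proposition \ref{change} is the classical truncated exponential, used also in \cite{AC,AGK}; for the link between such quasimodes and small singular values see \cite{SV}.

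\section{The spaces $\mathcal S_{\sigma,\mu}$ and their duals}\label{sec-spaces}

Fix $\mu\geq1/2$. For $\sigma\geq1$ and $A>0$, let $\mathcal S_{\sigma,\mu,A}$ be the Banach space of the functions $u\in C^\infty(\T\times\R^n)$ with finite norm
\[
\|u\|_{\sigma,\mu,A}=\sup_{k\in\N_0}\ \sup_{t\in\T}A^{-k}k!^{-\sigma}|\partial_t^ku(t,\cdot)|_A .
\]
The time-periodic Gelfand-Shilov space is $\mathcal S_{\sigma,\mu}=\bigcup_{A>0}\mathcal S_{\sigma,\mu,A}$. Its dual $\mathcal S'_{\sigma,\mu}$ consists of the linear forms which are bounded on each $\mathcal S_{\sigma,\mu,A}$. Functions in $L^2(\T\times\R^n)$ act as such forms by integration.

We write $\mathcal G^\sigma(\T)$ for the Gevrey class, defined by the bounds $\sup|\partial_t^k\psi|\leq C^{k+1}k!^\sigma$. It is an algebra, it contains $e^\psi$ along with $\psi$, and the elements of its dual are determined by their Fourier coefficients. From now on $\|\cdot\|$ is the $L^2(\T)$ norm of a scalar or vector valued function, $(\cdot,\cdot)$ is the inner product of $L^2(\R^n)$, and $j$ runs over $\N=\{1,2,\dots\}$.

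\subsection{Eigenfunction expansions}

Let
\[
P=\sum_{|\alpha|+|\beta|\leq m}c_{\alpha,\beta}\,x^\beta D_x^\alpha,\qquad c_{\alpha,\beta}\in\C,\quad m\geq2,
\]
be normal and globally elliptic, that is, $P^*P=PP^*$ and $\sum_{|\alpha|+|\beta|=m}c_{\alpha,\beta}x^\beta\xi^\alpha\neq0$ for $(x,\xi)\neq(0,0)$. Put
\[
w_j=j^{\frac1{2n\mu}}.
\]
We quote two facts. First, $L^2(\R^n)$ has an orthonormal basis $\{\varphi_j\}\subset\mathcal S^{1/2}_{1/2}(\R^n)$ with $P\varphi_j=\lambda_j\varphi_j$, $P^*\varphi_j=\overline{\lambda_j}\varphi_j$ and
\begin{equation}\label{weyl}
|\lambda_j|\sim \rho\, j^{\frac m{2n}}=\rho\, w_j^{m\mu}\qquad(j\to\infty)
\end{equation}
for some $\rho>0$, see \cite{GPR,Sh}. Note that $m\mu\geq1$. Second, by \cite[Theorem 1.2]{GPR}, every $g\in L^2(\R^n)$ satisfies
\begin{equation}\label{GPR}
g\in\mathcal S^\mu_\mu(\R^n)\iff \sup_j e^{\epsilon w_j}|(g,\varphi_j)|<\infty\ \text{ for some }\epsilon>0 .
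\end{equation}
The equivalence \eqref{GPR} automatically holds with uniform bounds.

\begin{lemma}\label{uniform}
\begin{enumerate}
\item[i)] For each $A>0$ there are $C,\epsilon>0$ such that $|(g,\varphi_j)|\leq Ce^{-\epsilon w_j}|g|_A$ for all $j$ and all $g$ with $|g|_A<\infty$.
\item[ii)] For each $\epsilon>0$ there are $A,C>0$ such that $|\varphi_j|_A\leq Ce^{\epsilon w_j}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $[g]_A=\sup_je^{w_j/A}|(g,\varphi_j)|$. The norms $|\cdot|_A$ and $[\,\cdot\,]_A$ decrease with $A$ and define Banach spaces $X_A$ and $Y_A$, continuously embedded in $L^2(\R^n)$. Their closed balls are closed in $L^2(\R^n)$: this is clear for $Y_A$, and follows from the Arzel\`a-Ascoli theorem for $X_A$.

By \eqref{GPR}, $X_A$ is the union of the closed, convex, symmetric sets $\{g\in X_A:[g]_N\leq N\}$, $N\in\N$. By Baire's theorem one of them has an interior point, and so contains a ball about $0$. Thus $[g]_N\leq C|g|_A$, which is i). Exchanging the two families, we find $N$ and $C$ with $|g|_N\leq C[g]_{1/\epsilon}$ on $Y_{1/\epsilon}$. For $g=\varphi_j$ this is ii).
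\end{proof}

The coefficients of $u\in\mathcal S'_{\sigma,\mu}$ are the elements $u_j\in(\mathcal G^\sigma)'(\T)$ given by $\langle u_j,\psi\rangle=\langle u,\psi(t)\overline{\varphi_j(x)}\rangle$. If $u\in L^2(\T\times\R^n)$, then $u_j(t)=(u(t,\cdot),\varphi_j)$.

\begin{definition}
Let $\theta\geq1$. A sequence of smooth functions $v_j:\T\to\C^d$ is \emph{$\theta$-regular} if, for some $C,\epsilon>0$,
\begin{equation}\label{regular}
\|\partial_t^kv_j\|\leq C^{k+1}k!^\theta e^{-\epsilon w_j},\qquad j\in\N,\ k\in\N_0 .
\end{equation}
\end{definition}

The next statement corresponds to \cite[Theorem 2.4]{AC}.

\begin{proposition}\label{char}
Let $\sigma,\theta\geq1$ and $u\in\mathcal S'_{\sigma,\mu}$. Then $u\in\mathcal S_{\theta,\mu}$ if and only if $\{u_j\}$ is $\theta$-regular.
\end{proposition}

\begin{proof}
If $u\in\mathcal S_{\theta,\mu}$, Lemma \ref{uniform} i) with $g=\partial_t^ku(t,\cdot)$ gives \eqref{regular}.

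Conversely, let $\{u_j\}$ satisfy \eqref{regular}. Since $\sup|\psi|\leq\|\psi\|+\sqrt{2\pi}\|\psi'\|$ and $(k+1)!\leq2^kk!$, the same bounds hold in the supremum norm, with a larger $C$. By Lemma \ref{uniform} ii), $\|u_j\varphi_j\|_{\theta,\mu,A}\leq C'e^{-\epsilon w_j/2}$ for $A$ large. Hence $v=\sum_ju_j\varphi_j$ converges in $\mathcal S_{\theta,\mu,A}$, and $v_j=u_j$.

To see that $u=v$, take $\phi\in\mathcal S_{\sigma,\mu}$. By the two steps above, $\sum_j\phi_j\varphi_j$ converges in some $\mathcal S_{\sigma,\mu,A}$, and its sum is $\phi$ because $\{\varphi_j\}$ is a basis. Therefore $\langle u-v,\overline\phi\rangle=\sum_j\langle u_j-v_j,\overline{\phi_j}\rangle=0$.
\end{proof}

\section{Global hypoellipticity}\label{sec-GH}

Let $L$ be the operator \eqref{L}, with $c\in\mathcal G^\sigma(\T)$ and $\sigma>1$. We write $c=a+ib$ with $a,b$ real, and denote by $c_0$ and $a_0$ the mean values of $c$ and $a$ over $\T$. Following \cite{AC}, set
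\[
\mathscr F_\mu=\bigcup_{\theta>1}\mathcal S_{\theta,\mu},\qquad \mathscr U_\mu=\bigcup_{\theta>1}\mathcal S'_{\theta,\mu}.
\]

\begin{definition}
The operator $L$ is \emph{$\mathcal S_\mu$-globally hypoelliptic} if every $u\in\mathscr U_\mu$ with $Lu\in\mathscr F_\mu$ lies in $\mathscr F_\mu$.
\end{definition}

Here $Lu$ is defined by transposition, so it is understood that $u\in\mathcal S'_{\sigma,\mu}$ for an index $\sigma$ such that $c\in\mathcal G^\sigma(\T)$. Since ${}^tP\overline{\varphi_j}=\overline{P^*\varphi_j}=\lambda_j\overline{\varphi_j}$, we have
\[
(Lu)_j=L_ju_j,\qquad L_j=D_t+\lambda_jc(t).
\]
The function $E_j(t)=\exp\big(i\lambda_j\int_0^t(c(r)-c_0)\,dr\big)$ and its reciprocal belong to $\mathcal G^\sigma(\T)$, and
\begin{equation}\label{conj}
E_jL_jv=(D_t+\lambda_jc_0)(E_jv),\qquad v\in(\mathcal G^\sigma)'(\T).
\end{equation}
In particular, $v$ is smooth whenever $L_jv$ is smooth, because the Fourier coefficients of $E_jv$ then decrease rapidly.

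\subsection{A criterion in terms of singular values}

All the estimates of higher derivatives of solutions that we need are contained in the following lemma.

\begin{lemma}\label{bootstrap}
Let $\theta\geq1$. Let $v_j:\T\to\C^d$ and $Q_j:\T\to\C^{d\times d}$ be smooth functions such that, for some $C,\epsilon>0$ and all $j,k$,
\begin{equation}\label{hyp}
\sup_{\T}|\partial_t^kQ_j|\leq C^{k+1}k!^\theta w_j^\theta,\qquad \|v_j\|\leq Ce^{-\epsilon w_j},
\end{equation}
where $|\cdot|$ is the operator norm. If the sequence $f_j=D_tv_j+Q_jv_j$ is $\theta$-regular, then so is $\{v_j\}$.
\end{lemma}

\begin{proof}
We may assume that $C\geq1$ and that $\{f_j\}$ satisfies \eqref{regular} with the same $C$ and $\epsilon$. Fix $j$, and put $M=Ce^{-\epsilon w_j}$ and $R_k=3C(w_j+k)^\theta$. We show by induction that
\begin{equation}\label{induction}
\|\partial_t^kv_j\|\leq MR_k^k .
\end{equation}
The case $k=0$ is part of \eqref{hyp}. Suppose that \eqref{induction} holds up to order $k$. For $0\leq\ell\leq k$ we have $\binom k\ell C^\ell\ell!^\theta\leq(Ck^\theta)^\ell\leq(R_k/2)^\ell$. Differentiating $D_tv_j=f_j-Q_jv_j$ by the Leibniz rule, we obtain
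\begin{align*}
\|\partial_t^{k+1}v_j\|
&\leq MC^kk!^\theta+Cw_j^\theta\sum_{\ell=0}^k\binom k\ell C^\ell\ell!^\theta\,MR_k^{k-\ell}\\
&\leq MR_k^k\,(1+2Cw_j^\theta)\leq MR_{k+1}^{k+1}.
\end{align*}
This proves \eqref{induction}. Now use $y^k\leq\delta^{-k}k!\,e^{\delta y}$ with $y=w_j+k$ and $\delta=\epsilon/(2\theta)$ to get
\[
MR_k^k\leq C\big(3C\delta^{-\theta}e^{\epsilon/2}\big)^k\,k!^\theta\, e^{-\epsilon w_j/2}.\qedhere
\]
\end{proof}

Recall the numbers $s_j$ from \eqref{sj}.

\begin{theorem}\label{criterion}
The operator $L$ is $\mathcal S_\mu$-globally hypoelliptic if and only if
\begin{equation}\label{star}
\text{for every $\epsilon>0$,}\quad s_j\geq e^{-\epsilon w_j}\quad\text{for all but finitely many $j$.}
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{weyl}, the functions $Q_j=\lambda_jc$ satisfy the first bound in \eqref{hyp} for any $\theta\geq\max\{\sigma,m\mu\}$.

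Assume \eqref{star}, and let $u\in\mathcal S'_{\sigma,\mu}$ and $Lu=f\in\mathcal S_{\theta,\mu}$. Increasing $\theta$, we may suppose that $\theta\geq\max\{\sigma,m\mu\}$. The sequence $f_j=L_ju_j$ is $\theta$-regular by Proposition \ref{char}. Hence each $u_j$ is smooth, and
\[
s_j\|u_j\|\leq\|f_j\|\leq Ce^{-2\epsilon w_j}
\]
for some $C,\epsilon>0$. By \eqref{star}, $\|u_j\|\leq Ce^{-\epsilon w_j}$ for large $j$, and so for all $j$ with a larger $C$. Lemma \ref{bootstrap} and Proposition \ref{char} give $u\in\mathcal S_{\theta,\mu}$.

Assume instead that $s_j<e^{-\epsilon w_j}$ for some $\epsilon>0$ and all $j$ in an infinite set $J$. Let $L_j^*=D_t+\overline{\lambda_jc}$. The operator $L_j^*L_j$ is elliptic and self-adjoint on $\T$, and by Rayleigh's principle its lowest eigenvalue is $s_j^2$. For $j\in J$, choose $v_j\in C^\infty(\T)$ with
\[
L_j^*L_jv_j=s_j^2v_j,\qquad\|v_j\|=1,
\]
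so that $\|L_jv_j\|=s_j$. We write this equation as the system $D_tV_j+Q_jV_j=0$, where
\[
V_j=\begin{pmatrix}s_jv_j\\ L_jv_j\end{pmatrix},\qquad
Q_j=\begin{pmatrix}\lambda_jc&-s_j\\ -s_j&\overline{\lambda_jc}\end{pmatrix}.
\]
For $j\notin J$ let $v_j$, $V_j$ and $Q_j$ be zero. Since $s_j\leq1$ on $J$ and $\|V_j\|\leq\sqrt2\,e^{-\epsilon w_j}$, Lemma \ref{bootstrap} applies with $\theta=\max\{\sigma,m\mu\}$. It shows that $\{L_jv_j\}$ is $\theta$-regular. Now set
\[
u=\sum_{j\in J}j^{-1}v_j(t)\varphi_j(x)\in L^2(\T\times\R^n).
\]
The coefficients of $Lu$ are $j^{-1}L_jv_j$, whereas $\|u_j\|=1/j$ for $j\in J$. By Proposition \ref{char}, $Lu\in\mathcal S_{\theta,\mu}$ and $u\notin\mathscr F_\mu$.
\end{proof}

\subsection{Conditions on the coefficient}

From here on the eigenvalues $\lambda_j$ are real, as in \cite{AC}; see also Remark \ref{rem-real}.

\begin{definition}[{\cite{AC}}]\label{def-Liou}
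A number $\kappa\in\R$ is \emph{not $\mu$-exponential Liouville} with respect to $\{\lambda_j\}$ if each $\epsilon>0$ admits a constant $C_\epsilon>0$ with
\[
\dist(\kappa\lambda_j,\Z)\geq C_\epsilon e^{-\epsilon w_j}\quad\text{for all large }j .
\]
\end{definition}

One may always take $C_\epsilon=1$, since $C_{\epsilon/2}\,e^{-\epsilon w_j/2}\geq e^{-\epsilon w_j}$ for large $j$.

\begin{theorem}[de \'Avila Silva and Cappiello]\label{main}
For $L$ to be $\mathcal S_\mu$-globally hypoelliptic it is necessary and sufficient that either
\begin{enumerate}
\item[a)] $b\not\equiv0$ and $b$ does not change sign, or
\item[b)] $b\equiv0$ and $a_0$ is not $\mu$-exponential Liouville with respect to $\{\lambda_j\}$.
\end{enumerate}
\end{theorem}

In view of Theorem \ref{criterion}, we only have to estimate $s_j$. The next three propositions do this for the three possible behaviors of $b$.

\begin{proposition}\label{real}
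If $b\equiv0$, then $s_j=\dist(a_0\lambda_j,\Z)$.
\end{proposition}

\begin{proof}
In this case $|E_j|=1$, so by \eqref{conj} the operator $L_j$ is unitarily equivalent to $D_t+a_0\lambda_j$. The latter is diagonal in the basis $\{e^{i\tau t}\}_{\tau\in\Z}$, with eigenvalues $\tau+a_0\lambda_j$.
\end{proof}

\begin{proposition}\label{onesign}
If $b$ does not change sign and $|\lambda_j|\int_\T|b|\,dt\geq1$, then $s_j\geq1/(10\pi)$.
\end{proposition}

\begin{proof}
Let $v\in C^\infty(\T)$, $\|v\|=1$, and $f=L_jv$. Then
\begin{equation}\label{energy}
\partial_t|v|^2=2\lambda_jb\,|v|^2-2\Im(f\overline v).
\end{equation}
Since $\lambda_jb$ has one sign, integration over $\T$ gives $\int_\T|\lambda_jb|\,|v|^2dt\leq\|f\|$. This implies $\min|v|^2\leq\|f\|$ and, by \eqref{energy} again, $\int_\T\big|\partial_t|v|^2\big|\,dt\leq4\|f\|$. Hence $1/(2\pi)\leq\max|v|^2\leq5\|f\|$.
\end{proof}

\subsubsection{Change of sign}

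The remaining case requires no assumption on the zero set of $b$.

\begin{proposition}\label{change}
If $b$ changes sign, there are $C,\eta>0$ such that $s_j\leq Ce^{-\eta|\lambda_j|}$ for all $j$.
\end{proposition}

\begin{proof}
Replacing $(c,\lambda_j)$ by $(-c,-\lambda_j)$ leaves $L_j$ unchanged, so it suffices to consider the indices with $\lambda_j\geq0$. Choose $p<q<p+2\pi$ with $b(p)>0>b(q)$. A primitive of $b$ cannot attain its maximum over $[p,q]$ at an endpoint. We can therefore choose a primitive $\Phi$ of $c$ on $[p,q]$ whose imaginary part $B$ satisfies
\[
B(p)<0,\qquad B(q)<0,\qquad B\geq\eta\ \text{ on }I,
\]
for some $\eta>0$ and some interval $I\subset(p,q)$ of positive length. Take $\chi\in C_c^\infty(p,q)$ equal to $1$ near the compact set $\{B\geq0\}$, and regard $v=\chi e^{-i\lambda_j\Phi}$ as a smooth function on $\T$. Then
\[
|L_jv|=|\chi'|\,e^{\lambda_jB}\leq|\chi'|,\qquad |v|\geq e^{\eta\lambda_j}\ \text{ on }I .
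\]
Hence $s_j\leq\|L_jv\|/\|v\|\leq\|\chi'\|\,|I|^{-1/2}e^{-\eta\lambda_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{criterion}. If $b\equiv0$, Proposition \ref{real} shows that \eqref{star} is the condition of Definition \ref{def-Liou} for $\kappa=a_0$. If $b\not\equiv0$ does not change sign, \eqref{star} holds by Proposition \ref{onesign}, since $|\lambda_j|\to\infty$. If $b$ changes sign, \eqref{star} fails by Proposition \ref{change}, since \eqref{weyl} and $m\mu\geq1$ give $|\lambda_j|\geq\rho w_j/2$ for large $j$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{criterion} keeps track of the Gevrey order. For each fixed $\theta\geq\max\{\sigma,m\mu\}$, it shows that the implication
\[
u\in\mathcal S'_{\sigma,\mu},\quad Lu\in\mathcal S_{\theta,\mu}\quad\Longrightarrow\quad u\in\mathcal S_{\theta,\mu}
\]
holds exactly when a) or b) does. In that case $Lu\in\mathcal S_{\sigma,\mu}$ gives $u\in\mathcal S_{\max\{\sigma,m\mu\},\mu}$, cf. \cite[Remark 3.13]{AC}. Moreover, the inequality $\sigma>1$ was never used, because $\chi$ only has to be smooth. So for $m=2$, $\mu=1/2$ and analytic $c$, the same equivalence holds in the time-analytic space $\mathcal S_{1,1/2}$.
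\end{remark}

\begin{remark}\label{rem-real}
Theorem \ref{criterion} holds for every normal, globally elliptic $P$. The reality of the eigenvalues, which is part of the setting of \cite{AC}, does not follow from normality and cannot be dropped from Theorem \ref{main}. For example, let $H=-d^2/dx^2+x^2$, $P=iH$ and $c\equiv i$. Then a) holds, but $L=D_t-H$ has $s_j=0$ for all $j$, since the eigenvalues of $H$ are integers.
\end{remark}

\end{document}
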